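\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\inext}{\mathcal{E}\mathit{xt}}
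\newcommand{\pr}[2]{\langle #1,\,#2\rangle}

\title{Restriction and extension theorems for tilt stability on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a restriction theorem for tilt stability on an arbitrary smooth complex projective threefold. A tilt-stable object of finite slope restricts to a Bridgeland-stable object, for the same parameters, on every smooth hypersurface of large degree that avoids a finite set of points. The main step is a theorem of Noether--Lefschetz type in higher rank: a vector bundle on such a hypersurface with bounded normalized invariants comes from a bounded family of reflexive sheaves on the threefold, up to a modification along a curve of bounded degree. For surfaces of degree $k$ in $\PP$ with Picard group generated by the hyperplane class, we give an explicit version for semistable bundles of any rank and discriminant at most $k^2/18$. As an application, we express the least second Chern class of a semistable sheaf on a hypersurface, up to a bounded error, in terms of the threefold.
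\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Restriction theorems reduce many questions about slope stability to lower dimension. Mehta and Ramanathan \cite{MR} and Flenner \cite{Fl} showed that a semistable sheaf stays semistable on a general hypersurface of large degree. Bogomolov \cite{Bo} and Langer \cite{La} showed that a stable sheaf stays stable on \emph{every} smooth hypersurface of large degree on which it remains torsion-free.

Tilt stability, introduced by Bayer, Macr\`i and Toda \cite{BMT}, refines slope stability by taking $\ch_2$ into account. It depends on a point $(\alpha,\beta)$ of the upper half plane and is defined for two-term complexes. On a surface, the same formulas give the stability conditions of Bridgeland \cite{Br} and Arcara--Bertram \cite{AB}. The tilt slope does not change under restriction, so there is a natural restriction problem: does a tilt-stable object on a threefold restrict to a Bridgeland-stable object on a surface of large degree?

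The earlier work that we know of concerns different statements. Feyzbakhsh \cite{Fe} and Kopper \cite{Ko} use wall-crossing to prove restriction theorems for slope stability. Li \cite{Li} induces stability conditions on a hypersurface by means of the push-forward, which requires the parameters to be large compared with the degree. In our problem the parameters are fixed and the degree grows. The classical proofs do not carry over directly. A destabilizing sub-object of a sheaf need not be a subsheaf, it may have larger rank, and its slope is sensitive to points of the surface.

We solve the problem for all threefolds, in the strong form of Bogomolov and Langer. Let $X$ be a smooth complex projective threefold with a very ample divisor $H$, and write $E|_Y$ for the derived restriction.

\begin{mthm}\label{mt1}
Let $E\in D^b(X)$ be $\nu_{\alpha,\beta}$-(semi)stable of finite slope. There are an integer $k_0$ and a finite set $\Sigma\subset X$ with the following property. If $k\ge k_0$ and $Y\in|kH|$ is smooth and disjoint from $\Sigma$, then $E|_Y$ is Bridgeland (semi)stable for the same $(\alpha,\beta)$.
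\end{mthm}

Neither hypothesis on $Y$ can be dropped; see Section~\ref{ss:hyp}. The integer $k_0$ depends on $E$ and $(\alpha,\beta)$, and we do not compute it.

To prove the theorem, we extend a destabilizing sequence from $Y$ to $X$. This requires a theorem of Noether--Lefschetz type for vector bundles. Slopes are normalized so that $\cO(H)$ has slope $1$, both on $X$ and on $Y$.

\begin{mthm}\label{mt2}
For every $C>0$, there are constants $k_0,C'$ and a bounded family of reflexive sheaves on $X$ with the following property. Let $k\ge k_0$, let $Y\in|kH|$ be smooth, and let $F$ be a vector bundle on $Y$ such that
\begin{equation}\label{eq:bounded}
\rk F\le C,\qquad -C\le\mu^-(F)\le\mu^+(F)\le C,\qquad \ch_2(F)\ge-Ck .
\end{equation}
Then there are a sheaf $\cF$ in the family and exact sequences
\begin{equation}\label{eq:roof}
0\to N\to F\to T\to0,\qquad 0\to N\to\cF|_Y\to T'\to0,
\end{equation}
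where $T$ and $T'$ have dimension at most $1$ and degree at most $C'$. Moreover,
\begin{equation}\label{eq:ch2}
\ch_2(F)\le\ch_2(\cF|_Y)-\frac k2\,(\deg T+\deg T')+C' .
\end{equation}
In particular, if $Y$ contains no curve of degree at most $C'$, then $F\cong(\cF|_Y)^{**}$.
\end{mthm}

The last condition holds for a general $Y$ once $k$ is large. In $\PP$, we can let the discriminant grow quadratically in $k$, with constants that do not depend on the rank. For a sheaf of rank $r$, put $\Delta=c_2-\frac{r-1}{2r}c_1^2$, regarded as a number.

\begin{mthm}\label{mt3}
Let $Y\subset\PP$ be a smooth surface of degree $k\ge8$ with $\Pic(Y)=\mathbb ZH$. Let $F$ be a $\mu$-semistable vector bundle on $Y$ with $\Delta(F)\le k^2/18$. Then $F\cong(\cF|_Y)^{**}$ for a $\mu$-semistable reflexive sheaf $\cF$ on $\PP$ with
\[\Delta(F)\le k\,\Delta(\cF)\le9\,\Delta(F).\]
\end{mthm}

The closest earlier results are in ranks $1$ and $2$. Toda \cite{To} and Feyzbakhsh--Thomas \cite{FT} use the Bayer--Macr\`i--Toda inequality to force a wall for the push-forward of a rank $1$ sheaf on a surface, and \cite{FT} applies this to Noether--Lefschetz loci. Schmidt and Sung \cite{SS} find the least discriminant of stable rank $2$ sheaves on surfaces of Picard rank $1$ in $\PP$. We also start from the push-forward. Instead of locating its walls, we estimate its whole Harder--Narasimhan filtration at one point, as Feyzbakhsh and Li do for bundles on curves in \cite{FL}. We use the Bayer--Macr\`i--Toda inequality only on $\PP$, where it is a theorem of Macr\`i \cite{Ma}. A finite projection then handles an arbitrary $X$.

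Section~\ref{s:back} fixes the notation, and Section~\ref{s:p3} contains the estimate on $\PP$. Main Theorems~\ref{mt2} and~\ref{mt3} are proved in Section~\ref{s:ext}, and Main Theorem~\ref{mt1} in Section~\ref{s:res}. In Section~\ref{s:ex} we give examples and applications to second Chern classes.

\section{Background material and notation}\label{s:back}

Let $Z$ be a smooth complex projective variety of dimension $n\in\{2,3\}$ with a very ample divisor $H$. For $E\in D^b(Z)$ and a real polynomial $g(x)$ of degree at most $n$, set
\[
v_j(E):=\frac{H^{n-j}\cdot\ch_j(E)}{H^n},\qquad \pr gE:=\sum_j g^{(j)}(0)\,v_j(E).
\]
Thus $\pr g{\cO(m)}=g(m)$ and $\pr g{E(m)}=\pr{g(x+m)}E$. The numbers $v_0,v_1,v_2$ are unchanged by restriction from $X$ to $Y\in|kH|$.

The slope of a sheaf is $\mu=v_1/v_0$, and it is $+\infty$ for torsion sheaves. We write $\mu^+$ and $\mu^-$ for the largest and smallest Harder--Narasimhan slopes. The degree of a sheaf of dimension at most $1$ is the $H$-degree of its $1$-cycle. Let $E$ be torsion-free, with Harder--Narasimhan slopes $\mu_1,\dots,\mu_r$ repeated according to rank. Bogomolov's inequality and the Hodge index theorem give
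\begin{equation}\label{eq:bog}
\pr{(x-c)^2}E\le\sum_j(\mu_j-c)^2\qquad\text{for all }c\in\mathbb R .
\end{equation}

\subsection{Tilt stability}
For $\beta\in\mathbb R$, let $\cB^\beta$ be the abelian category of complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\mu^+(\cH^{-1}E)\le\beta<\mu^-(\cH^0E)$. A sub-object of a sheaf in $\cB^\beta$ is a sheaf. We have $\pr{x-\beta}E\ge0$ on $\cB^\beta$. For $\alpha>0$, put
\[
\nu_{\alpha,\beta}(E):=\frac{\pr{(x-\beta)^2-\alpha^2}E}{2\,\pr{x-\beta}E}.
\]
If the denominator vanishes, then the numerator is non-negative and the slope is $+\infty$. An object $E\in\cB^\beta$ is (semi)stable if $\nu_{\alpha,\beta}(P)<(\le)\ \nu_{\alpha,\beta}(E/P)$ for all proper non-zero sub-objects $P$. For $n=2$, this is a Bridgeland stability condition \cite{AB}.

We use the following standard facts from \cite{BMT,BMS}. Harder--Narasimhan filtrations exist. A semistable object of finite slope has a finite filtration with stable factors of the same slope, and it receives no non-zero map from a sheaf of codimension at least $2$. Semistable objects satisfy $v_1^2\ge2v_0v_2$. Whichever of $\cO(m)$ and $\cO(m)[1]$ lies in $\cB^\beta$ is semistable.

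\begin{theorem}[Macr\`i \cite{Ma}]\label{t:macri}
If $E\in D^b(\PP)$ is $\nu_{\alpha,\beta}$-semistable of slope $0$, then $\pr{(x-\beta)^3-\alpha^2(x-\beta)}E\le0$.
\end{theorem}

\subsection{Arcs}
Let $E$ have finite slope $\nu$ at $(\alpha,\beta)$, and define $s<\beta<t$ by
\[
(x-s)(x-t)=(x-\beta)^2-\alpha^2-2\nu(x-\beta).
\]
Then $\pr{(x-s)(x-t)}E=0$, and
\[
(t-\beta)(\beta-s)=\alpha^2,\qquad (s+t)/2=\beta+\nu .
\]
Both $s$ and $t$ increase with $\nu$. The semicircle with endpoints $s$ and $t$ passes through $(\alpha,\beta)$; we call it the \emph{arc} $(s,t)$. If $E$ is (semi)stable at one point of this arc, then it is (semi)stable at all of them; see \cite{Mac} and \cite[Lemma~4.3]{BMS}. We then say that $E$ is (semi)stable \emph{along} $(s,t)$.

The next lemma describes such an object in terms of the endpoints of its arc. This way of writing the inequalities is taken from \cite{Li}.

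\begin{lemma}\label{l:arc}
Let $E$ be semistable along $(s,t)$.
\begin{enumerate}
\item We have $\mu^+(\cH^{-1}E)\le s$ and $\mu^-(\cH^0E)\ge t$.
\item The \emph{weights} $a^+=\pr{x-s}E/(t-s)$ at $t$ and $a^-=\pr{x-t}E/(t-s)$ at $s$ are non-negative, and $\pr gE=a^+g(t)-a^-g(s)$ whenever $\deg g\le2$.
\item If $Z=\PP$ and $g$ is a monic cubic, then $\pr gE\le a^+g(t)-a^-g(s)$.
\item If $E'$ is semistable along $(s',t')$ and $s'<s<t'<t$, then $\Hom(E,E')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $E$ lies in $\cB^\beta$ for all $s<\beta<t$. This gives (1) and $a^\pm\ge0$. The formula in (2) holds for the basis $x-s$, $x-t$, $(x-s)(x-t)$. Theorem~\ref{t:macri} at the top of the arc is (3) for the cubic $(x-s)(x-t)(x-\frac{s+t}2)$, and the general case follows from (2). In (4), the two arcs meet, and $E$ has the larger slope at their common point.
\end{proof}

\begin{lemma}\label{l:ends}
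Let $G\in\cB^\beta$ be an iterated extension of objects that are semistable along arcs $(s'_j,t'_j)$, all passing strictly above $(\alpha,\beta)$. Assume that the Harder--Narasimhan factors of $G$ at $(\alpha,\beta)$ have finite slopes. Then their arcs $(s,t)$ satisfy $\min_j s'_j\le s<t\le\max_j t'_j$.
\end{lemma}

\begin{proof}
Let $(s,t)$ be the arc of the first factor, which has the largest $t$. Suppose that $t>t'_j$ for all $j$. This arc passes through a point below the arc $(s'_j,t'_j)$, so $s'_j<s<t'_j<t$. By Lemma~\ref{l:arc}(4), the first factor has no non-zero map to $G$, which is absurd. The argument for the last factor is symmetric.
\end{proof}

\subsection{Two-term presentations}

\begin{lemma}\label{l:two}
Suppose that $P\in\cB^\beta$ receives no non-zero map from a sheaf of codimension at least $2$. Let $P_0\to P$ be a map from a vector bundle which is surjective on $\cH^0$, and complete it to a triangle $P_1\to P_0\to P$. Then $P_1$ is a reflexive sheaf, and it is an extension of a subsheaf of $P_0$ by $\cH^{-1}P$. For all $m\gg0$, such a map exists with $P_0$ a sum of copies of $\cO(-m)$.
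\end{lemma}

\begin{proof}
The cohomology sequence gives the extension, so $P_1$ is torsion-free. If $T$ has codimension at least $2$, then $\Ext^1(T,P_1)\cong\Hom(T,P)=0$. Taking $T=P_1^{**}/P_1$ shows that $P_1$ is reflexive. The last claim follows from Serre vanishing.
\end{proof}

\section{Two-dimensional sheaves on $\PP$}\label{s:p3}

Fix an integer $k\ge2$ and a real number $\mu_0$. In this section we work on $\PP$ at the point
\begin{equation}\label{eq:point}
\alpha=\ell/\sqrt2,\qquad\beta=\mu_0-\ell,\qquad\text{where }\ell:=k/2 .
\end{equation}
Let $G$ be a pure sheaf of dimension $2$ with $v_1(G)=Rk$ for an integer $R$, and put
\[
D:=-\pr{(x-\mu_0)(x-\mu_0+\ell)(x-\mu_0+k)}G .
\]
For example, $D=0$ when $G$ is the cokernel of a map $\cO(\mu_0-k)^{\oplus R}\to\cO(\mu_0)^{\oplus R}$. We will show that $G$ has a similar presentation when $D$ is small.

A sub-object of $G$ of infinite slope would be a sheaf of dimension at most $1$. Since $G$ is pure, its Harder--Narasimhan factors $E_i$ have finite slopes. Let $(s_i,t_i)$ be their arcs. Let $I_+$ index the factors of positive slope and $I_-$ the others, and let
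\begin{equation}\label{eq:AQ}
0\to A\to G\to Q\to0
\end{equation}
be the corresponding sequence in $\cB^\beta$. We call $A$ the \emph{positive part} of $G$. It is the torsion part for a torsion pair, so it is functorial in $G$.

The \emph{far} endpoint of the arc of $E_i$ is $t_i$ if $i\in I_+$, and $s_i$ if $i\in I_-$. The other one is the \emph{near} endpoint. Let $u_i\ge\alpha\ge w_i$ be the distances from $\beta$ to the far and near endpoints, so that $u_iw_i=\ell^2/2$. Let $a_i$ and $b_i$ be the weights at the far and near endpoints. Put
\[
n_i:=a_i-b_i,\qquad e_i:=b_i(u_i+w_i),\qquad e:=\sum_ie_i,\qquad d:=\sum_in_i(\ell-u_i).
\]
For $i\in I_\pm$ we have $n_i=\pm v_0(E_i)$, which is an integer. As $G$ has rank $0$, the sums of the $n_i$ over $I_+$ and over $I_-$ both equal $\rho:=\rk A$.

Lemma~\ref{l:arc}(2) for $x-\beta$ gives
\begin{equation}\label{eq:first}
\sum_i(a_iu_i+b_iw_i)=Rk,\qquad\text{that is,}\qquad(R-\rho)k=e-d .
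\end{equation}
Let $\theta(y):=y(\ell^2-y^2)$. The cubic in the definition of $D$ is $-\theta(x-\beta)$, and $\theta$ is odd. Hence Lemma~\ref{l:arc}(3) gives
\begin{equation}\label{eq:third}
\sum_i\bigl(a_i\theta(u_i)+b_i\theta(w_i)\bigr)\le D .
\end{equation}
For $\alpha\le u\le\ell$ and $w=\ell^2/2u$, we have
\begin{equation}\label{eq:theta}
\theta(u)\ge\tfrac65\ell^2(\ell-u),\qquad\theta(w)\ge\tfrac14\ell^2(u+w).
\end{equation}
Indeed, $u(\ell+u)\ge(\frac1{\sqrt2}+\frac12)\ell^2$, and the second inequality is equivalent to $(2w^2-\ell^2)(4w^2-\ell^2)\le0$.

In both parts of the next proposition we apply \eqref{eq:third} twice. The first application determines the integer $\rho$. Then \eqref{eq:first} becomes $d=e$, which improves the estimate.

\begin{proposition}\label{p:num}\leavevmode
\begin{enumerate}
\item Suppose that $k\ge8$, that $u_i\le\ell$ for all $i$, and that $D\le k^2/3$. Then $\rho=R$ and $d=e\le\frac{14}5D/k^2<1$.
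\item Fix $C$. Suppose that $R\le C$, that $u_i\le\ell+C$ for all $i$, and that $D\le Ck$. Then, for large $k$, we have $\rho=R$ and $e=O(1/k)$, and $u_i=\ell+O(1)$ whenever $n_i\ne0$. The bounds depend only on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:third} and \eqref{eq:theta},
\begin{equation}\label{eq:expl}
\tfrac65\sum_ia_i(\ell-u_i)+\tfrac14e\le4D/k^2\le\tfrac43 .
\end{equation}
So $e\le16/3$. Since $u_i+w_i\ge2\alpha>16/3$, we get $b_i<1$, and hence $0\le n_i\le a_i$. It follows that $0\le d\le10/9$ and $|e-d|<k$. Now \eqref{eq:first} gives $\rho=R$ and $d=e$. Using \eqref{eq:expl} again, we find $\frac{29}{20}e\le4D/k^2$, which gives the claim.

(2) By \eqref{eq:first}, $\sum a_i\le Rk/\alpha=O(1)$. If $u_i>\ell$, then $\theta(u_i)\ge-O(k^2)$. Also $w_i/\ell\ge\frac12-O(1/k)$. By continuity, for large $k$ the second inequality in \eqref{eq:theta} holds for all $i$ with $\frac15$ in place of $\frac14$. Therefore \eqref{eq:third} gives
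\[
\sum_ia_i|\ell-u_i|=O(1),\qquad e=O(1),\qquad\sum_ib_i=O(1/k).
\]
As before, for large $k$ we have $0\le n_i\le a_i$, then $d=O(1)$, and then $\rho=R$ and $d=e$. If $n_i\ne0$, then $a_i\ge1$. In that case $u_i=\ell+O(1)$ and $\theta(u_i)=2\ell^2(\ell-u_i)+O(k)$. Consequently
\[
\sum_ia_i\theta(u_i)=\sum_in_i\theta(u_i)+\sum_ib_i\theta(u_i)\ge2\ell^2d-O(k)\ge-O(k),
\]
because $d=e\ge0$. Substituting in \eqref{eq:third} gives $\frac15\ell^2e\le O(k)$.
\end{proof}

\begin{proposition}\label{p:str}
Suppose that $e<1$. Then $n_i\ge1$ for all $i$, and \eqref{eq:AQ} gives an exact sequence of sheaves
\[
0\to B\to A\to G\to T\to0,
\]
where $A$ is torsion-free, $B=\cH^{-1}Q$ is reflexive, and $T=\cH^0Q$ has dimension at most $1$. Moreover:
\begin{enumerate}
\item $\mu^-(A)\ge\min_{I_+}t_i$, and $v_1(S)\le v_0(S)\max_it_i+e$ for every subsheaf $S\subset A$;
\item $\pr{x-\mu_0}A=\sum_{I_+}\bigl(e_i-n_i(\ell-u_i)\bigr)$;
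\item $\pr{(x-\mu_0)^2}A\ge-ke$ and $\pr{(x-\mu_0+k)^2}Q\le ke$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $t_i-s_i\ge2\alpha>1$. For $i\in I_+$, we have
\[
1>e_i=\pr{x-t_i}{\cH^0E_i}+\pr{t_i-x}{\cH^{-1}E_i}.
\]
By Lemma~\ref{l:arc}(1), the first term is at least $v_1$ of the torsion of $\cH^0E_i$, and the second is at least $(t_i-s_i)\rk\cH^{-1}E_i$. So $E_i$ is a sheaf with no torsion of dimension $2$. By semistability it has no torsion of smaller dimension either. Thus $n_i\ge1$ and $A$ is torsion-free.

For $i\in I_-$, we have
\[
1>e_i=\pr{x-s_i}{\cH^0E_i}+\pr{s_i-x}{\cH^{-1}E_i}.
\]
The second term is non-negative, and the first is at least $1$ unless $\dim\cH^0E_i\le1$. Hence $\dim T\le1$. Since $E_i$ has finite slope, $\cH^{-1}E_i\ne0$, so $n_i\ge1$. The sheaf $B^{**}/B$ has dimension at most $1$ and is a sub-object of $B[1]\subset Q$, so it vanishes.

For $i\in I_+$ we have $\mu^-(E_i)\ge t_i$. A subsheaf $S_i\subset E_i$ therefore satisfies $\pr{x-t_i}{S_i}\le e_i$. This gives (1). Next, $t_i-\mu_0=u_i-\ell$ and $s_i-\mu_0=-w_i-\ell$. Lemma~\ref{l:arc}(2) now gives (2), and also
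\[
\pr{(x-\mu_0)^2}{E_i}=n_i(\ell-u_i)^2-e_i(k+w_i-u_i)\ge-ke_i .
\]
The computation for $Q$ is symmetric.
\end{proof}

\section{Extension of vector bundles}\label{s:ext}

Let $h=H^3$. Fix a finite map $\pi\colon X\to\PP$ with $\pi^*\cO(1)=\cO(H)$, taking the identity if $X=\PP$ and $H$ is a plane. The algebra $\cR=\pi_*\cO_X$ is locally free of rank $h$. Choose $m'\ge m\ge0$ and an exact sequence
\begin{equation}\label{eq:R}
0\to\cK\to\cO(-m)^{\oplus M}\to\cR\to0
\end{equation}
with $\cK(m')$ globally generated. Write $\td(X)/\pi^*\td(\PP)=1+\tau_1+\tau_2+\tau_3$ and $\tau=\tau_1H^2/h$. When $\pi$ is the identity, $\tau=0$ and we take $m=m'=0$.

Let $i\colon Y\to X$ be a smooth surface with equation $f\in H^0(\cO_X(k))$. For a torsion-free sheaf $F$ of rank $r$ on $Y$, put $G_F:=\pi_*i_*F$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{eq:grr}
\pr g{G_F}=h\,\pr{g(x)-g(x-k)}{\ch(F)\cdot(1+\tau_1+\tau_2)|_Y},
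\end{equation}
where the pairing on the right is applied to a cohomology class on $Y$. In particular $v_1(G_F)=hrk$, and all arcs of $G_F$ have centre $\mu(F)-k/2+\tau$. We will also use the identity
\begin{equation}\label{eq:cubic}
g(x)-g(x-k)=3kx^2\qquad\text{for }g(x)=x(x+\ell)(x+k).
\end{equation}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{l:top}
Let $E$ be a sheaf on $\PP$ that is semistable along $(s,t)$, with $t-s>k+m'-m$. If $\Hom(E,G_F)\ne0$, then
\[(s+t)/2\le\mu^+(F)-k/2+\tau+m .\]
\end{lemma}

\begin{proof}
The image of the induced map $\cR\otimes E\to G_F$ is $G_{F'}$ for a non-zero subsheaf $F'\subset F$. Its kernel $L_1$ contains the image of $f\colon\cR\otimes E(-k)\to\cR\otimes E$, with torsion quotient. So $\mu^-(L_1)\ge t-m-k$.

The kernel $L$ of $E(-m)^{\oplus M}\to G_{F'}$ is an extension of $L_1$ by $\cK\otimes E$. Hence
\[\mu^-(L)\ge t-m'-k>s-m .\]
Choose a point of the arc $(s-m,t-m)$ with $\beta<\mu^-(L)$. At this point, $G_{F'}$ is a quotient in $\cB^\beta$ of the semistable object $E(-m)^{\oplus M}$. Comparing slopes gives $(s+t)/2-m\le\mu(F')-k/2+\tau$.
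\end{proof}

\begin{lemma}\label{l:roof}
Let $0\to B\to A\to i_*F\to T\to0$ be exact on $X$, where $A$ is torsion-free of rank $r=\rk F$, $B$ is reflexive and $\dim T\le1$. Then $A$ embeds in $\cF:=B(k)$, and $T':=\cF/A$ is a sheaf on $Y$ of dimension at most $1$. The sheaf $N:=A/B$ fits into the sequences \eqref{eq:roof}.
\end{lemma}

\begin{proof}
Since $f$ annihilates $i_*F$, it maps $A$ into $B(k)$. The composite $B\subset A\subset B(k)$ is multiplication by $f$. Thus $N$ is a subsheaf of $\cF|_Y$ with quotient $T'$, and both $N$ and $\cF|_Y$ have rank $r$ on $Y$.
\end{proof}

\subsection{Surfaces in $\PP$}

\begin{proof}[Proof of Main Theorem~\ref{mt3}]
Take $\mu_0=\mu(F)$, $G=i_*F$ and $R=r$ in Section~\ref{s:p3}. By \eqref{eq:grr} and \eqref{eq:cubic},
\[D=-3k\,\pr{(x-\mu_0)^2}F=6\Delta(F)\le k^2/3 .\]
Let $\alpha'>\ell$. Every arc through $(\alpha',\beta)$ has diameter greater than $k$. Lemma~\ref{l:top}, applied to the first Harder--Narasimhan factor at this point, shows that $G$ is semistable along $(\beta-\alpha',\beta+\alpha')$. Letting $\alpha'\to\ell$ in Lemma~\ref{l:ends}, we get $u_i\le\ell$ for all $i$.

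So Propositions~\ref{p:num}(1) and~\ref{p:str} apply, and Lemma~\ref{l:roof} gives $\cF$, $T$ and $T'$. By Proposition~\ref{p:str}(2), the integer $v_1(\cF)-v_1(F)=\pr{x-\mu_0}A$ lies between $-d$ and $e$. It is therefore zero, and so $\deg T=\deg T'$.

Let $\mu_1,\dots,\mu_r$ be the Harder--Narasimhan slopes of $\cF$, which are also those of $A$. The numbers $\mu_j-\mu_0$ have sum $0$. Since $t_i\le\mu_0$, Proposition~\ref{p:str}(1) shows that the positive ones have sum less than $1$. Hence $\sum(\mu_j-\mu_0)^2<2$. By \eqref{eq:bog} and Proposition~\ref{p:str}(3),
\[
2\deg T'=\pr{(x-\mu_0)^2}\cF-\pr{(x-\mu_0)^2}A<2+ke<2k .
\]
Every curve on $Y$ has degree at least $k$. So $T'$ and $T$ have finite length, and $F\cong(\cF|_Y)^{**}$. This gives $\Delta(F)\le k\Delta(\cF)$.

A saturated subsheaf of $\cF$ restricts to a subsheaf of $F$ of the same slope, so $\cF$ is $\mu$-semistable. Finally,
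\[
k\Delta(\cF)=-\tfrac k2\,\pr{(x-\mu_0)^2}A\le\tfrac12k^2e\le\tfrac75D\le9\Delta(F).\qedhere
\]
\end{proof}

\subsection{Surfaces in an arbitrary threefold}
In the rest of this section $\mu_0=0$, so \eqref{eq:point} is the point $(k/\sqrt8,-k/2)$.

\begin{proof}[Proof of Main Theorem~\ref{mt2}]
Put $G=G_F$ and $R=hr$. Throughout, $k$ is large, and the implied constants depend only on $\pi$ and $C$.

\smallskip\noindent\emph{Step 1: $D\le O(k)$.}
By \eqref{eq:grr} and \eqref{eq:cubic},
\[D=-6\bigl(\ch_2(F)+c_1(F)\cdot\tau_1+rk\,\tau_2\cdot H\bigr).\]
Let $F_j$ be the Harder--Narasimhan factors of $F$, and write $c_1(F_j)=v_1(F_j)H+\xi_j$. Bogomolov's inequality gives
\[-Ck\le\ch_2(F)\le O(k)+\sum_j\frac{\xi_j^2}{2\rk F_j}.\]
The intersection form on divisor classes orthogonal to $H$ is negative definite, so $|\xi_j^2|=O(k)$. The component of $\tau_1|_Y$ orthogonal to $H$ also has square $O(k)$. By the Cauchy--Schwarz inequality, $c_1(F)\cdot\tau_1=O(k)$, and the claim follows.

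\smallskip\noindent\emph{Step 2: $u_i\le\ell+O(1)$.}
Consider the Harder--Narasimhan filtration of $G$ at $(\alpha',-\ell)$, where $\alpha'=\ell+m'+1$. By Lemma~\ref{l:top}, its first factor has slope at most $O(1)$.

For the last factor $E$ we use the duality $\mathbb D=R\mathcal H\mathit{om}(-,\cO)[1]$. We have $\mathbb DG=G_{F'}$ with $F'=F^*\otimes\omega_X(k+4)$, and $\mu^+(F')\le k+O(1)$. By Lemma~\ref{l:top} again, all factors of $\mathbb DG$ at $(\alpha',\ell)$ have slope at most $O(1)$. By \cite[Proposition~5.1.3]{BMT}, there is a triangle
\[\widetilde E\to\mathbb DE\to T_0[-1]\]
with $T_0$ of finite length, where $\widetilde E$ is semistable at $(\alpha',\ell)$ of slope $-\nu_{\alpha',-\ell}(E)$. The sheaf $\mathbb DG$ has depth $2$, so $\Ext^1(T_0,\mathbb DG)=0$. The composite $\widetilde E\to\mathbb DE\to\mathbb DG$ is therefore non-zero, and $\nu_{\alpha',-\ell}(E)\ge-O(1)$.

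Thus all factors of $G$ at $(\alpha',-\ell)$ have arcs with endpoints $-k+O(1)$ and $O(1)$. These arcs pass above the point \eqref{eq:point}, and Lemma~\ref{l:ends} gives the claim.

\smallskip\noindent\emph{Step 3: the positive part comes from $X$.}
Propositions~\ref{p:num}(2) and~\ref{p:str} now apply. So $\rk A=hr$, $e=O(1/k)$, and $u_i=\ell+O(1)$ for all $i$. Up to $O(1)$, the arcs are
\[
(-3k/4,\,0)\ \text{ for }i\in I_+,\qquad(-k,\,-k/4)\ \text{ for }i\in I_- .
\]
Lemma~\ref{l:arc}(4) gives $\Hom(A(-m),Q)=0$. As $\mu^-(A)\ge-O(1)$, the tensor product of $A$ with any fixed vector bundle lies in $\cB^\beta$. In particular, \eqref{eq:R} tensored with $A$ is exact in $\cB^\beta$, and so $\Hom(\cR\otimes A,Q)=0$.

Hence the map $\cR\otimes A\to\cR\otimes G\to G$ factors through $A$. Since $A\to G$ is a monomorphism in $\cB^\beta$, the resulting map $\cR\otimes A\to A$ is unique, unital and associative. So $A=\pi_*A_F$ for a torsion-free sheaf $A_F$ of rank $r$ on $X$, and $A\to G$ comes from a map $A_F\to i_*F$. Its kernel is reflexive, because depth is preserved by finite push-forward.

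Lemma~\ref{l:roof} gives $\cF\supset A_F$ and the sequences \eqref{eq:roof}, with $\pi_*\cF=B(k)$. From here on we also write $T$ and $T'$ for their push-forwards to $\PP$. This does not change their Hilbert polynomials.

\smallskip\noindent\emph{Step 4: boundedness.}
The reflexive sheaf $B(k)$ agrees with $A$ in codimension $1$. By Proposition~\ref{p:str}, its Harder--Narasimhan slopes are bounded, and
\[v_2(B(k))\ge v_2(A)\ge-ke/2=-O(1).\]
Reflexive sheaves with bounded rank, bounded Harder--Narasimhan slopes and $v_2$ bounded below form a bounded family, by Maruyama's theorem; see \cite[Theorem~4.4]{La}. So the sheaves $\cF$ have finitely many Hilbert polynomials and bounded regularity, and they too form a bounded family. Moreover, by Proposition~\ref{p:str}(3),
\[
\deg T'=v_2(B(k))-v_2(A)\le O(1),\qquad\deg T=v_2(B(k))+v_2(Q(k))\le O(1).
\]

\smallskip\noindent\emph{Step 5: the inequality \eqref{eq:ch2}.}
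Consider the quotients of dimension at most $1$ and bounded degree of the sheaves in a bounded family. Their Euler characteristics are bounded below. Indeed, such a quotient is filtered by boundedly many bounded twists of structure sheaves of subschemes, and the arithmetic genus of a curve is bounded above in terms of its degree. In particular, $\chi(T')\ge-O(1)$.

Next, Lemma~\ref{l:two} shows that $\inext^3(Q,\cO)=0$ and that $\inext^2(Q,\cO)$ has finite length. Dualizing the triangle $B(k)[1]\to Q(k)\to T(k)$ gives maps
\[
B(k)^*\to\inext^2(T(k),\cO),\qquad\inext^1(B(k),\cO)\to\inext^3(T(k),\cO).
\]
The first has cokernel of finite length, and the second is surjective. So the target of the first has $\chi\ge-O(1)$, and the target of the second has length $O(1)$. By Serre duality,
\[\chi(T(k-4))=\chi(\inext^3(T(k),\cO))-\chi(\inext^2(T(k),\cO))\le O(1),\]
and hence $\chi(T)\le-k\deg T+O(1)$.

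Finally, we apply Riemann--Roch on $Y$, where $K_Y=K_X+kH$. As a sheaf on $Y$, the sheaf $T$ has $\ch_2=\chi(T)+\frac k2\deg T+O(1)$, and the same holds for $T'$. Therefore
\[
\ch_2(F)-\ch_2(\cF|_Y)=\ch_2(T)-\ch_2(T')\le-\tfrac k2(\deg T+\deg T')+O(1).\qedhere
\]
\end{proof}

\subsection{Extension of morphisms}
The point \eqref{eq:point} moves to infinity along a ray. The next proof uses the behaviour of a fixed sheaf along this ray; compare \cite[Section~5]{JM} for more general paths in Picard rank $1$.

\begin{lemma}\label{l:maps}
Fix $C$ and a map $\partial\colon E_1\to E_0$ of reflexive sheaves on $X$. Let $k$ be large, let $F$ satisfy \eqref{eq:bounded}, and let
\[E_1|_Y\xrightarrow{\ \varphi\ }F\xrightarrow{\ \psi\ }E_0|_Y\]
be a factorization of $\partial|_Y$. Then $\varphi$ factors through $N$, and there is a factorization
\[E_1\xrightarrow{\ \tilde\varphi\ }\cF\xrightarrow{\ \tilde\psi\ }E_0\]
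of $\partial$ such that $\tilde\varphi|_Y$ is the composite $E_1|_Y\to N\to\cF|_Y$, and $\tilde\psi|_Y$ agrees with $\psi$ on $N$.
\end{lemma}

\begin{proof}
Let $P=\pi_*E_j$, a fixed reflexive sheaf on $\PP$. It is a quotient of a sum of copies of some $\cO(-c)$. For large $k$, this is also a quotient in $\cB^\beta$, and $\cO(-c)$ has positive slope. So all Harder--Narasimhan factors of $P$ have positive slope.

Dually, $P$ embeds in a sum of copies of some $\cO(c)$ with torsion-free quotient. For large $k$, this makes $P(-k)[1]$ a sub-object of a sum of copies of $\cO(c-k)[1]$, which has negative slope. The exact sequence
\[0\to P\to G_{E_j|_Y}\to P(-k)[1]\to0\]
therefore identifies $P$ with the positive part of $G_{E_j|_Y}$.

By functoriality, $\varphi$ and $\psi$ induce maps $\pi_*E_1\to\pi_*A_F\to\pi_*E_0$. They are $\cR$-linear and their composite is $\pi_*\partial$. Both statements can be checked after composing with the monomorphism in \eqref{eq:AQ}. We obtain maps $E_1\to A_F\to E_0$ lifting $\varphi$ and $\psi$. The second one extends to $\cF=A_F^{**}$, and the result follows.
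\end{proof}

\section{Restriction of tilt-stable objects}\label{s:res}

\begin{proof}[Proof of Main Theorem~\ref{mt1}]
A semistable object is an iterated extension of stable objects of the same slope. So we may assume that $E$ is stable, say along $(s,t)$. Stability is constant along this arc, both on $X$ and on $Y$. We may therefore move the point $(\alpha,\beta)$ and assume that $\beta$ is irrational. Write $\nu=\nu_{\alpha,\beta}$ and $q=(x-s)(x-t)$. For an object $P$ of finite slope on $X$ or on $Y$,
\[\pr qP=2\,\pr{x-\beta}P\,\bigl(\nu(P)-\nu(E)\bigr).\]

\smallskip\noindent\emph{Step 1: the choice of $\Sigma$.}
By Lemma~\ref{l:two}, $E$ is the cone of a map $\partial\colon E_1\to E_0$, where $E_1$ is reflexive and $E_0$ is a sum of line bundles of slope less than $\beta$. Refine the Harder--Narasimhan filtrations of $\cH^{-1}E$, and of $\cH^0E$ modulo torsion, so that their factors $S_j$ are $\mu$-stable and torsion-free. Choose a finite set $\Sigma$ that contains the singular points of $E_1$. We also require it to meet the closure of every associated point of the torsion of $\cH^0E$ and of each $S_j^{**}/S_j$.

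Let $Y$ be smooth and disjoint from $\Sigma$. Then $E_1|_Y$ is locally free, the cohomology sheaves of $E|_Y$ are the restrictions of those of $E$, and each $S_j|_Y$ is torsion-free. For large $k$, each $S_j|_Y$ is $\mu$-stable by \cite[Theorem~5.2]{La}. Hence $E|_Y\in\cB^\beta$.

\smallskip\noindent\emph{Step 2: a destabilizing sequence gives a vector bundle.}
Suppose that $E|_Y$ is not stable. Taking a stable quotient of least phase, we get an exact sequence
\[0\to P'\to E|_Y\to P''\to0\]
with $P'\ne0$, with $P''$ stable, and with $\nu(P'')\le\nu(E)$. Apply Lemma~\ref{l:two} to the composite $E_0|_Y\to E|_Y\to P''$. Together with the octahedral axiom, it gives a vector bundle $W$ on $Y$ and a factorization
\[E_1|_Y\xrightarrow{\ \varphi\ }W\xrightarrow{\ \psi\ }E_0|_Y\]
of $\partial|_Y$, such that $\varphi$ has cone $P'$ and $\psi$ has cone $P''$. Moreover, $\mu^+(W)\le\beta$.

The arc of $P''$ has left endpoint at most $s$, so
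\[(\beta-s)\rk\cH^{-1}P''\le\pr{x-\beta}{P''}\le\pr{x-\beta}E .\]
Also $\rk\cH^0P''\le\rk E_0$. Thus $v_0(P'')$ and $v_1(P'')$ are bounded. The inequality $\pr q{P''}\le0$ then bounds $v_2(P'')$ from above. Since $v_j(W)=v_j(E_0)-v_j(P'')$, the bundle $W$ satisfies \eqref{eq:bounded} with a constant $C$ independent of $k$ and $Y$.

For large $k$, let $\cW$, $N$, $T$ and $T'$ be given by Main Theorem~\ref{mt2} for $W$. Let $\tilde\varphi\colon E_1\to\cW$ and $\tilde\psi\colon\cW\to E_0$ be given by Lemma~\ref{l:maps}. Their cones fit into a triangle
\begin{equation}\label{eq:tri}
\widetilde P'\to E\to\widetilde P''.
\end{equation}

\smallskip\noindent\emph{Step 3: the triangle \eqref{eq:tri} is an exact sequence in $\cB^\beta$.}
As sheaves on $Y$, both $T$ and $T'$ have $v_1=O(1/k)$. Let $S\ne0$ be a torsion-free sheaf on $X$. We consider four cases, using that $P',P''\in\cB^\beta$.
\begin{itemize}
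\item If $S\subset\ker\tilde\varphi$ is saturated, then $S|_Y\subset\ker\varphi$. So $\mu(S)\le\beta$.
\item If $S\subset\ker\tilde\psi$ is saturated, then $S|_Y\cap N\subset\ker\psi$. The quotient of $S|_Y$ by this subsheaf embeds in $T'$. So $\mu(S)\le\beta+O(1/k)$.
\item If $S$ is a quotient of $\coker\tilde\varphi$, let $N_0$ be the kernel of $N\to S|_Y$. Then $W/N_0$ is a quotient of $\coker\varphi$. It is an extension of $T$ by a subsheaf of full rank of $S|_Y$. So $\mu(S)\ge\beta-O(1/k)$.
\item If $S$ is a quotient of $\coker\tilde\psi$, then $W\to S|_Y$ factors through $T$. Its cokernel is a quotient of $\coker\psi$ of the same rank as $S$. So $\mu(S)\ge\beta$.
\end{itemize}
In each case $S$ has bounded rank, so $\mu(S)$ is a rational number with bounded denominator. As $\beta$ is irrational, for large $k$ we get $\mu(S)<\beta$ in the first two cases and $\mu(S)>\beta$ in the last two. Hence $\widetilde P',\widetilde P''\in\cB^\beta$.

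\smallskip\noindent\emph{Step 4: the contradiction.}
We have $v_0(W)=v_0(\cW)$ and $v_1(W)=v_1(\cW)+O(1/k)$. Dividing \eqref{eq:ch2} by $kh$, we obtain
\[
\pr q{\widetilde P''}+\frac{\deg T+\deg T'}h\le\pr q{P''}+O(1/k)\le O(1/k).
\]
The first term on the left is non-negative, because $\widetilde P''$ is a quotient of the stable object $E$. Both terms on the left take values in a finite set that does not depend on $k$, since $\cW$ lies in a bounded family. So both vanish for large $k$.

Thus $T$ and $T'$ have finite length. It follows that $\pr{x-\beta}{\widetilde P''}=\pr{x-\beta}{P''}>0$, and so $\nu(\widetilde P'')=\nu(E)$. The stability of $E$ forces $\widetilde P'=0$, which means that $\tilde\varphi$ is an isomorphism. Then $\varphi$ is a map of vector bundles which is an isomorphism away from a finite set, so it is an isomorphism. This contradicts $P'\ne0$.
\end{proof}

\section{Examples and applications: lines and second Chern classes}\label{s:ex}

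\subsection{Points and lines in $\PP$}\label{ss:hyp}

\begin{example}
The set $\Sigma$ is needed. The ideal sheaf $I_p$ of a point is tilt-stable for $\beta<0$ and $\alpha\gg0$. If $p\in Y$, then $I_p|_Y$ contains $\cO_p$, so it is not semistable.
\end{example}

\begin{example}
The degree must be large, even for a general $Y$. Let $E$ be the ideal sheaf of two skew lines, and take $\beta=-2$. Then $\pr{x+2}E=2$ and $\nu_{\alpha,-2}(E)=-\alpha^2/4$.

We claim that $E$ is stable for all $\alpha>0$. It is stable for $\alpha\gg0$. On a wall, it would have a semistable sub-object $P$ of the same slope with $\pr{x+2}P=1$. Such a $P$ is a torsion-free sheaf, say of rank $r\ge1$. The number $c=\pr{(x+2)^2}P$ is an integer, and equality of slopes gives $c=\alpha^2(r-\frac12)>0$. The Bogomolov inequality $rc\le1$ forces $r=c=1$. So $P$ has finite colength in $\cO(-1)$, and the two lines lie in a plane, which is false.

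On a general plane, $E$ restricts to the ideal sheaf of two points. The line through them gives a sub-object $\cO(-1)$, which destabilizes it for $\alpha^2<2$.
\end{example}

\begin{example}
The modification in Main Theorem~\ref{mt2} does occur. Let $Y\subset\PP$ contain a line $L$, and let $F=\cO_Y(-L)$. We can take $\cF=\cO$, $T=0$ and $T'=\cO_L$. Here $\ch_2(F)=1-k/2$, so \eqref{eq:ch2} is an equality up to the additive constant.
\end{example}

\subsection{The least second Chern class}

Fix $r\ge1$ and a divisor $L$ on $X$ such that there are $\mu$-semistable torsion-free sheaves of rank $r$ with $c_1\equiv L$. Let $\gamma_X$ be the least value of $c_2\cdot H$ among them. Let $\gamma_Y$ be the least value of $c_2$ among $\mu$-semistable torsion-free sheaves of rank $r$ on $Y$ with $c_1\equiv L|_Y$.

\begin{corollary}
There is a constant $C'$ such that, for all large $k$ and every smooth $Y\in|kH|$,
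\[k\gamma_X-C'\le\gamma_Y\le k\gamma_X .\]
\end{corollary}

\begin{proof}
Take a sheaf attaining $\gamma_X$, and replace it by the direct sum of the double duals of its Jordan--H\"older factors. This does not increase $c_2\cdot H$. The restriction of this sum is semistable by \cite[Theorem~5.2]{La}, which gives the upper bound.

A sheaf $F$ attaining $\gamma_Y$ is locally free, and the upper bound shows that it satisfies \eqref{eq:bounded} for a fixed $C$. Let $\cF$ be given by Main Theorem~\ref{mt2}. For every fixed divisor $M$ on $X$, the sequences \eqref{eq:roof} give
\[k\,(c_1(\cF)-L)\cdot M\cdot H=O(1).\]
So this number is zero for large $k$, and $c_1(\cF)\equiv L$ by the Hodge index theorem. If $S\subset\cF$ is saturated, then $S|_Y\cap N\subset F$, so $\mu(S)\le\mu(\cF)+O(1/k)$. Hence $\cF$ is $\mu$-semistable for large $k$. Now \eqref{eq:ch2} gives $c_2(F)\ge k\,c_2(\cF)\cdot H-C'\ge k\gamma_X-C'$.
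\end{proof}

\subsection{Rank $2$ bundles on surfaces in $\PP$}

Above its least value, the second Chern class of a locally free stable sheaf has gaps.

\begin{corollary}
Let $Y$ be as in Main Theorem~\ref{mt3}. Let $F$ be a stable rank $2$ bundle on $Y$ with $c_1(F)=-H$ and $c_2(F)\le k^2/18$. Then there is an integer $j$ with $1\le j\le9c_2(F)/k$ such that
\[j(k-j)\le c_2(F)\le jk .\]
In particular, if $k\ge36$, there is no such bundle with $k<c_2(F)<2k-4$.
\end{corollary}

\begin{proof}
Let $\cF$ be given by Main Theorem~\ref{mt3}, and put $j=c_2(\cF)$. The sheaf $\cF$ is stable with $c_1=-1$, so $j\ge1$. The inequality $k\Delta(\cF)\le9\Delta(F)$ gives the upper bound on $j$. We have $c_2(F)=jk-\lambda$, where $\lambda$ is the colength of $\cF|_Y$ in $F$. By local duality, $\lambda$ is the length of $\inext^1(\cF,\cO)\otimes\cO_Y$. By \cite[Proposition~2.6 and Theorem~8.2]{Ha}, the sheaf $\inext^1(\cF,\cO)$ has length $c_3(\cF)\le j^2$. This proves the first claim.

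If $k\ge36$ and $k<c_2(F)<2k-4$, then $2\le j\le18$. So $j(k-j)\ge2k-4$, a contradiction.
\end{proof}

\end{document}
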